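# Maximal enhancement of arbitrary tensor interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzom, Delepouve and Rivasseau constructed the maximally enhanced 1/N expansion of the quartic tensor model of rank four and described its leading graphs. We treat every finite set of interactions closed under complex conjugation, in every rank. The scalings that admit a 1/N expansion form a rational polyhedron. Hence every interaction, taken with its conjugate, has a unique maximal enhancement, and its exponent is rational. The leading graphs are planar unless the free energy has order N⁰. In odd rank D, a free energy of order N^D forces the branched-polymer exponent γ = 1/2. Examples show that these statements are sharp. They include a rank-three model dominated by planar maps, and a complex interaction with no maximal enhancement.

## 1. Introduction

### Setting

Fix D ≥ 2. A *bubble* is a nonempty finite bipartite multigraph, with white and black vertices, in which every vertex meets exactly one edge of each color 1,…,D. It need not be connected. A bubble B encodes a U(N)^D-invariant polynomial in a tensor of rank D. Exchanging black and white gives the bubble $\bar B$ of the conjugate polynomial.

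Given a finite set 𝔅 of bubbles, perturb the Gaussian measure of unit covariance by
$$\exp\sum_{B\in\mathfrak B}t_BN^{-s_B}B(T,\bar T).$$

A *Feynman graph* G consists of copies of bubbles, called *nodes*, and a perfect matching of white with black vertices by edges of color 0. Its *skeleton* is the multigraph formed by the nodes and the 0-edges, and is required to be connected. A *face* is a cycle alternating color 0 with one other color. If G has F(G) faces, it contributes to the free energy at order $N^{w(G)}$, where
$$w(G)=F(G)-\sum_{\text{nodes }B}s_B .$$
A *piece* is defined in the same way, except that some vertices, its *legs*, are left unmatched. The same formula defines w for pieces.

The scaling s is *admissible* if w is bounded above on Feynman graphs. It is a *maximal enhancement* if, in addition, infinitely many Feynman graphs have the same exponent w. These are the two criteria of [1, §II.A]. In the notation of [1], w = −Ω, and a bubble with 2p vertices has enhancement α_B = (D−1)(p−1) − s_B.

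A model is *conjugation-closed* if B ∈ 𝔅 implies $\bar B$ ∈ 𝔅, and we then impose $s_{\bar B}=s_B$. This covers all real-valued actions.

### Previous results

The standard scaling is admissible for all connected bubbles and maximal for melonic ones [2]. The main theorem of [1] concerns quartic bubbles at D = 4, with s = 3 for melons and s = 2 for necklaces. It gives w ≤ 4 for Feynman graphs, w ≤ 0 for pieces with two legs, and w ≤ −2 for pieces with more legs. That paper also shows that the leading graphs are tree-like gluings of planar maps, and it treats trees of necklaces.

The problem of enhancing a general bubble is developed in [3, 7]. Lionni [7] proved that a maximal enhancement is unique if it exists. Existence has been proved for particular families:

- all quartic and generalized melonic bubbles, in every rank [4];
- all planar bubbles in rank three [5];
- maximally single-trace bubbles [8, 9];
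- K₃,₃ and further examples [6, 7].

In odd rank, the leading graphs of [4, 5] are in bijection with trees. Smith [10] records that the scalings giving a non-trivial limit remain unknown for general interactions.

### New results

In Theorems 1–3 the model is conjugation-closed and otherwise arbitrary.

**Theorem 1.** Let P be the set of admissible scalings.

1. P is a nonempty polyhedron, defined by finitely many inequalities with integer coefficients.
2. For s ∈ P, the maximum K = max_G w(G) exists and K ≤ D. Every piece with k legs satisfies w ≤ −D(k−2)/4.
3. The maximal enhancements are exactly the boundary points of P. At such a point, infinitely many graphs share an exponent in {0,1,…,D}.

In particular, for every bubble B the model $\{B,\bar B\}$ has a unique maximal enhancement, and it is rational.

Call G *leading* if w(G) = K.

**Theorem 2.** Let s be admissible. If K ≠ 0, every leading graph has a planar skeleton. If K is not an even integer, the skeleton is series-parallel, that is, it has no K₄ minor.

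Let 𝒢(z) be the coefficientwise large N limit of the two-point function at couplings zt_B.

**Theorem 3.** Suppose that D is odd, K = D, all bubbles have at least four vertices, and all t_B > 0. Then 𝒢 is algebraic, its radius of convergence ρ is finite and positive, and for some g₁ > 0,
$$\mathcal G(z)=\mathcal G(\rho)-(g_1+o(1))\sqrt{\rho-z}\qquad(z\uparrow\rho).$$
Thus the entropy exponent is γ = 1/2.

**Theorem 4 (sharpness).**

(a) In rank three there is a connected bubble $B=\bar B$ whose maximal enhancement has K = 2 and whose leading graphs are the 4-regular planar maps. Its entropy exponent is −1/2.

(b) In rank three there is a disconnected bubble $B=\bar B$ whose maximal enhancement has K = 0 and non-planar leading skeletons.

(c) In some rank there is a connected bubble B such that the maximal enhancement of $\{B,\bar B\}$ has only finitely many leading graphs.

(d) In some rank there is a connected bubble B such that the model {B}, without the conjugate, has no maximal enhancement. Its admissible set is [s\*,∞) with s\* ∈ ℚ − 2/e.

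By (c), the infinite family in Theorem 1 cannot always be found at leading order. It can when K = D, by chaining two-leg pieces with w = 0.

Theorems 1–3 and their proofs also hold for O(N)^D models. There bubbles need not be bipartite, any two vertices may be matched, and $\bar B=B$, so no closure hypothesis is needed. All results concern the Feynman expansion. Theorem 1 does not give a closed formula for the exponent.

The mirror construction used below appears in [9]. Lemma 1 is a combinatorial form of the operator-norm method of Mingo and Speicher [11].

## 2. Two inequalities

Let X be a piece with k legs. A *strand* is a path between two legs that alternates some color with color 0. The strands are the edges of the *boundary graph* ∂X, a bubble whose vertices are the legs.

For a set I of legs, let c_X(I) count the strands with exactly one end in I. Call the other strands *turning*. Call I *proper* if I and its complement are nonempty. Let λ(X) be the minimum of c_X(I) over proper I. Taking a single leg shows λ(X) ≤ D. Put
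$$m(X)=2w(X)+\frac{Dk}{2},\qquad h(X,I)=m(X)-c_X(I)=2w(X)+\#\{\text{turning strands}\}.$$
For a Feynman graph, put m = h = 2w.

Joining each leg of X to its copy in $\bar X$ gives the *double* $X\bar X$. Each strand closes into one face, so
$$w(X\bar X)=m(X).\tag{1}$$

**Lemma 1.** Let Z be a piece or Feynman graph obtained from pieces X₁,…,X_r by adding 0-edges. Suppose the new edges are oriented so that they form no directed cycle on {X₁,…,X_r}. Let I be a set of legs of Z. Let I_j consist of the legs of X_j that lie in I or are heads of new edges. Then
$$h(Z,I)\le\sum_j h(X_j,I_j).$$

*Proof.* The new faces and the strands of Z are concatenations of strands of the X_j and new edges. Along such a concatenation, the direction of travel relative to the orientation reverses exactly at turning strands.

A new face therefore contains an even number of turning strands, and this number is nonzero by acyclicity. A turning strand of Z contains an odd number of them. So the X_j have at least two turning strands per new face, plus one per turning strand of Z. ∎

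**Lemma 2.** In a conjugation-closed model, s is admissible if and only if
$$h(X,I)\le0\quad\text{for every piece }X\text{ and every proper }I.\tag{2}$$
In that case w(G) ≤ D for every Feynman graph G.

*Proof.* Arrange r copies of X and r copies of $\bar X$ alternately in a ring. Join consecutive copies alternately along I and along its complement. Each turning strand gives r faces and each other strand gives one. The ring thus has
$$w=r\,h(X,I)+c_X(I).\tag{3}$$
So admissibility implies (2).

Conversely, assume (2). The skeleton of G has even degrees, hence no bridge. Deleting one 0-edge gives a two-leg piece X with w(X) = w(G) − D. For this piece, (2) says w(X) ≤ 0. ∎

## 3. Proof of Theorem 1

We show that finitely many of the inequalities (2) imply admissibility. Let Δ be the largest number of vertices of a bubble in 𝔅.

A *rooted graph* X is a piece or Feynman graph with a distinguished node, the root, that carries all its legs. Its *type* is the isomorphism class of ∂X, which may be empty. There are finitely many types, say q. Its *head* X° is the root bubble together with its loops.

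All nodes other than the root have even degree, so the skeleton has no bridge. Consider a block of the skeleton that contains the root and is not a loop. Each other node y of this block, with its loops and everything that y separates from the root, forms a piece rooted at y. These pieces are the *children* of X. The *height* of X is 0 if it has no children, and otherwise one more than the largest height of a child.

Say that X′ *dominates* X on a set Q of scalings if they have the same type and w(X′) ≥ w(X) throughout Q. Replacing a descendant of a rooted graph by one that dominates it gives a dominating rooted graph, since faces and strands see the descendant only through its boundary.

### Step 1: bounded height

**Claim.** For each d there are a finite set 𝓕_d of rooted graphs of height at most d, and a set Q_d defined by finitely many inequalities (2), with the following property. Every rooted graph of height at most d is dominated on Q_d by a member of 𝓕_d.

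For d = 0, take all rooted graphs of height 0 and no inequalities.

Assume the claim for d. Let U₁,…,U_l be the members of 𝓕_d that have legs, and put δ_j = λ(U_j) − m(U_j). Define Q_{d+1} by adding to Q_d the inequalities (2) for the U_j. Then δ_j ≥ 0 on Q_{d+1}.

It suffices to dominate rooted graphs X that have children, all of them among the U_j. Let a_j be the number of children equal to U_j.

Each non-loop block at the root has an acyclic orientation with the root as its only source and with exactly one sink. This is an st-numbering [12]. There are at most Δ such blocks. Apply Lemma 1 to the head and the children, with I = ∅:

- the head contributes m(X°);
- a child U_j that is not a sink contributes at most −δ_j;
- a sink U_j contributes m(U_j) ≤ D − δ_j.

Therefore
$$m(X)=m(X^\circ)+D\Delta-a_0-\sum_{j=1}^{l}a_j\delta_j\tag{4}$$
with a₀ ≥ 0. The terms in s cancel in (4), so a₀ is an integer independent of s.

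Fix the head and the type of X, for which there are finitely many choices. By Dickson's lemma, the set of vectors (a₀,…,a_l) ∈ ℕ^{l+1} that occur has finitely many minimal elements in the coordinatewise order. Choose a rooted graph for each. By (4), these dominate all the others on Q_{d+1}. Together with 𝓕₀ they form 𝓕_{d+1}, which proves the claim.

### Step 2: reducing the height

Suppose X ∈ 𝓕_q has height q. Among a chain of q+1 successive descendants, starting with X, two have the same type, say Y ⊋ Y′. This type is nonempty, because Y′ is a child.

Let C be Y with Y′ removed. It is connected, because deleting a node from a block leaves the block connected. The set I of legs of C that were attached to Y′ is proper. Orienting the edges from Y′ to C, Lemma 1 gives
$$m(Y)\le m(Y')+h(C,I).$$
So Y′ dominates Y wherever h(C,I) ≤ 0.

Record this inequality and replace Y by Y′. Repeat until the height is less than q. The process stops because the number of nodes decreases. Do this for all X ∈ 𝓕_q, and let Q be Q_q cut by the finitely many recorded inequalities.

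On Q, every rooted graph of height at most q is dominated by one of height less than q. By induction on the height, the same holds for every rooted graph: first replace its children, and then the graph itself. Hence every Feynman graph, with any root, is dominated on Q by a member of the finite set 𝓕_q.

So w attains its maximum for each s ∈ Q, and Q ⊆ P. Lemma 2 gives P ⊆ Q. Thus P = Q.

### Step 3: conclusion

The set P is nonempty because F(G) ≤ DΔn when G has n nodes. Lemma 2 gives K ≤ D. It also gives m(X) ≤ λ(X) ≤ D, which is the stated bound for pieces.

If s is interior to P, then s − ε(1,…,1) ∈ P for some ε > 0. So w(G) ≤ D − εn, and each exponent occurs finitely often.

If s is a boundary point, one of the defining inequalities is an equality h(X,I) = 0. By (3), all the corresponding rings have the exponent c_X(I) = m(X) ≤ D.

Finally, P is closed under increasing s, and (2) applied to a single bubble gives s_B ≥ 0. For $\{B,\bar B\}$ it is therefore a half-line with a rational endpoint. ∎

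## 4. Proof of Theorem 2

Let G be leading. A connected proper set of nodes, with all 0-edges among them, is a piece. One of its legs *faces* a set A if the 0-edge at that leg ends in A. By (1), m ≤ K for all pieces.

**Lemma 3.** Partition the nodes of G into nonempty connected sets.

1. If there are two parts, each has m = K.
2. Suppose there are three pairwise adjacent parts Y, A, C. If I is the set of legs of Y facing A, then c_Y(I) = K.
3. Suppose there are four pairwise adjacent parts Y, A₁, A₂, A₃. Then exactly K/2 strands of Y join a leg facing A₁ to a leg facing A₂.

*Proof.* (1) For parts Y and Z, Lemma 1 gives 2K ≤ m(Y) + m(Z) ≤ 2K.

(2) Orient A → Y, Y → C and A → C. Lemma 1 gives
$$2K\le m(A)+m(Y)-c_Y(I)+m(C),$$
so c_Y(I) ≤ K. Part (1) and Lemma 2 give c_Y(I) ≥ m(Y) = K.

(3) Let x_{ij} count the strands of Y joining legs facing A_i to legs facing A_j. By part (2), x₁₂+x₁₃ = x₁₂+x₂₃ = x₁₃+x₂₃ = K. ∎

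The branch sets of a minor of a connected graph can be enlarged to a partition into connected sets. So Lemma 3(3) shows that a K₄ minor forces K to be an even integer.

For planarity we use the following consequence of Lemma 3.

**(W)** Suppose the connected sets Y, A₁,…,A₄ partition the nodes, and each A_i is adjacent to Y and to A_{i+1}, cyclically. Then no strand of Y joins legs facing A₁ and A₃.

Indeed, merging A₃ with A₄ gives x₁₂ = K/2, and merging A₂ with A₃ gives x₁₄ = K/2. Lemma 3(2) gives x₁₂+x₁₃+x₁₄ = K, so x₁₃ = 0.

By Wagner's theorem, a non-planar skeleton has a K₅ or a K₃,₃ minor. For K₅, (W) gives x₁₃ = 0 while Lemma 3(3) gives x₁₃ = K/2. So K = 0.

For K₃,₃, let the parts be A₁, A₂, A₃ and C₁, C₂, C₃. Additional adjacencies are allowed. Apply (W) to Y = A₁ ∪ C₁ and the cycle A₂, C₂, A₃, C₃. It shows that no strand of A₁ joins legs facing C₂ and C₃. By symmetry, the same holds for any two different C_i.

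Group the legs of A₁ by the part they face. By Lemma 3(2), exactly K strands leave each nonempty group. The 3K strands leaving the three C-groups must all end in the groups facing A₂ and A₃, which receive at most 2K. Since K is a number of strands, K = 0. ∎

## 5. Proof of Theorem 3

Call a piece X *saturated* if m(X) = D, that is, if its double is leading. By Lemma 2, every proper cut of ∂X then has at least D edges. A *D-cut* is a set L of legs with c_X(L) = D. A *separator* for L is a node meeting every path in the skeleton of X from a node with a leg in L to a node with a leg in the complement Lᶜ.

**Lemma 4.** If D is odd, every D-cut of a saturated piece has a separator.

*Proof.* Otherwise Menger's theorem gives two disjoint such paths. Extend them to a partition of X into connected sets X₁ and X₂. Apply Lemma 3(2) in the double, with $Y=\bar X$. It shows that the set L′ of legs of X lying on X₁ is a D-cut.

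All four intersections of L or Lᶜ with L′ or its complement are nonempty. Submodularity gives c(L∩L′) + c(L∪L′) ≤ 2D, so c(L∩L′) = D. Likewise c(L∖L′) = D. Hence D = c(L) = 2D − 2j, where j counts the strands between these two sets. This contradicts the oddness of D. ∎

The last step is the classical fact that minimum cuts of odd size do not cross [13].

### A canonical decomposition

Let x be a separator for L, and let Y be a component of X − x. The legs of X on Y lie entirely in L or entirely in Lᶜ. So X∖Y is connected and carries a leg of X.

By Lemma 3(1) in the double, Y is saturated. If Y carries legs of X, its legs facing x form a D-cut, by Lemma 3(2). If it carries none, any single leg is a D-cut.

Call x *initial* if it carries a leg in L, or if at least two components of X − x carry legs in L. There is exactly one initial separator.

For existence, choose x to minimize the number of nodes in components of X − x that carry legs in L. If x is not initial, there is just one such component Y, and it carries all of L. A separator for L in Y is then a separator in X with a smaller count, a contradiction.

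For uniqueness, suppose x ≠ y are both initial and y precedes x on some path from L to Lᶜ. Since x is initial, it can be reached from L while avoiding y. Continuing along the path shows that y is not a separator.

### A polynomial system

We count pieces with numbered legs and with each node identified with its bubble. Such pieces have no nontrivial automorphisms. Give each the weight ∏(zt_B), taken over its nodes.

A *class* τ = (Γ,L) is a boundary graph with numbered vertices, together with a D-cut whose two sides each have at most Δ vertices. There are finitely many classes. Let y_τ(z) be the generating function of saturated pieces with boundary Γ. For the two-leg class τ₀, Wick's theorem gives 𝒢 = 1 + y_{τ₀}.

Decompose a piece of class τ at its initial separator x. Number the legs of each component by a fixed rule, using the vertices of x and the numbering in X. Give the component its D-cut facing x, or its first leg if it carries no leg of X. Each component then has a class.

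The *pattern* of the decomposition records the bubble at x, its loops, the classes of the components, their attachments to x, and the positions of the legs of X. There are finitely many patterns. The pattern determines ∂X and m(X), and it ensures that x is the initial separator. So arbitrary saturated pieces of the prescribed classes can be substituted into any pattern that occurs. Therefore
$$y=z\,\Pi(y),\tag{5}$$
where Π is a vector of polynomials with nonnegative coefficients.

Keep only the classes reachable from τ₀ in this system. Their series are nonzero. Following a chain of dependencies gives, for each τ, constants b > 0 and j ≥ 0 with
$$y_{\tau_0}\ge b\,z^jy_\tau\quad\text{coefficientwise}.\tag{6}$$
The system (5) is nonsingular at z = 0. Its solution is therefore algebraic, and ρ > 0.

### The singularity: upper bound

We use the argument of [14]. A two-leg piece corresponds to a Feynman graph with a marked white vertex. Consider the sets of nodes that avoid the marked node and are joined to the rest by exactly two edges. By submodularity, the union of two such sets that meet or are adjacent is another one. So the maximal ones are disjoint, non-adjacent two-leg pieces.

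Replacing each by a 0-edge gives the *core*. The graph is recovered uniquely by inserting a two-leg piece, or nothing, on each edge of its core, and w is additive under insertion. Hence
$$\mathcal G=1+\Phi(z,\mathcal G),$$
where Φ(z,v) has a positive term proportional to $z^nv^E$ for each leading core with n nodes and E edges. Here E ≥ 2n, and Φ ≠ 0 because K = D.

Any one term gives $\mathcal G\ge bz^n\mathcal G^2$ with b > 0. So ρ and g = 𝒢(ρ) are finite.

For 0 < z < ρ we have (1 − Φ_v)𝒢′ = Φ_z, so Φ_v < 1. Monotone convergence gives Φ_v(ρ,g) ≤ 1. Since n ≤ E, also Φ_z(ρ,g) < ∞. A single term of Φ gives
$$1-\Phi_v(z,\mathcal G)\ge\Phi_v(\rho,g)-\Phi_v(z,\mathcal G)\ge b'(g-\mathcal G)$$
with b′ > 0. Thus (g − 𝒢)𝒢′ is bounded. Integrating gives $g-\mathcal G(z)=O(\sqrt{\rho-z})$.

### The singularity: lower bound

Put ε = ρ − z. By (6), y(ρ) is finite, and ξ = y(ρ) − y(z) ≥ 0 satisfies |ξ| = O(g − 𝒢(z)).

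The nonnegative matrix J = ρΠ′(y(ρ)) has spectral radius at least 1. Otherwise the implicit function theorem would continue 𝒢 analytically through ρ, contradicting Pringsheim's theorem. Let u ≥ 0 be a left Perron eigenvector of J. Expanding (5) gives
$$\xi=\varepsilon\,\Pi(y(\rho))+J\xi+O(|\xi|^2+\varepsilon|\xi|).$$
Multiply by u. Since uJξ ≥ uξ and uΠ(y(ρ)) > 0, we get ε = O(|ξ|²).

So g − 𝒢(z) has exact order √ε. The Puiseux expansion of the algebraic function 𝒢 completes the proof. ∎

## 6. Rank three: proof of Theorem 4(a, b)

Write cyc for the number of cycles of a permutation. A rank-three bubble is *maximally single-trace* (MST) if each pair of colors forms a single cycle.

**Lemma 5.** There is an MST bubble R, with 2p vertices, with the following property. For a Feynman graph C with k nodes from $\{R,\bar R\}$, put u(C) = F(C) − 3pk/2. Then:

- u ≤ 3 − 3k/2 always, and u < 0 if k = 1;
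- if k = 2, then u = 0 exactly when the nodes are R and $\bar R$ and the 0-edges form a color-preserving isomorphism between them.

*Proof.* We first adapt the counting argument of [15]. Encode a bubble by permutations (1,α,β) in S_p. For odd p, a p-cycle is a product of two p-cycles in 2(p−1)!/(p+1) ways [16]. So 2((p−1)!)²/(p+1) pairs (α,β) are MST.

A self-pairing π has cyc π + cyc α⁻¹π + cyc β⁻¹π faces. We have $\sum_{\pi\in S_p}p^{\operatorname{cyc}\pi}\le(2p)^p$. So at most $8^pp^{3p/2}$ triples (α,β,π) have 3p/2 or more faces. For large odd p, some MST bubble therefore has u < 0 for every self-pairing. Let R be an MST bubble with this property and with the fewest vertices.

Let F_a count the faces of color a. For each pair of colors, Euler's formula gives F_a + F_b ≤ 2 + (p−1)k. Summing gives u ≤ 3 − 3k/2. Equivalently, w ≤ 3 for the scaling s = 3(p−1)/2.

Suppose k = 2 and u = 0, so w = 3. Let X be one node together with its j loops. By Lemma 3(1), m(X) = 3, which means F(X) = 3j/2.

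A ribbon graph with one vertex and j edges has at most j+1 boundary components. Hence
$$F_a(X)+F_b(X)+\#\{(a,b)\text{-cycles of }\partial X\}\le j+1.$$
Summing over the three pairs shows that ∂X is MST. Each self-pairing of ∂X extends to a self-pairing of the node with the same value of u. Minimality of R forces j = 0.

Every face of C now has at least two 0-edges. Since F = 3p, every face has exactly two, so the matching is an isomorphism.

If the two nodes were copies of the same bubble, R would have a color-preserving automorphism exchanging black and white. On the (1,2)-cycle this is a reflection, so it is an involution. It then defines a self-pairing whose faces have at most two 0-edges. That self-pairing has u ≥ 0, a contradiction. The converse is immediate. ∎

**Proof of (b).** Take $B=R\sqcup R\sqcup\bar R\sqcup\bar R$ and s = 6p. Then w is a sum of terms u(C) ≤ 0. It vanishes whenever each R is glued to an $\bar R$ by the mirror map. Using an Eulerian orientation, every connected 4-regular skeleton arises in this way. ∎

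**Proof of (a).** Mark an edge of color 1 in R. Take four *ports* $R,\bar R,R,\bar R$ in cyclic order. Delete the marked edges, and join the black end of each to the white end of the next by color 1. The resulting bubble B is connected and isomorphic to $\bar B$. Put s = 6p − 1.

Let G have n nodes, and let σ be the cyclic successor permutation on its 4n ports. Restoring the marked edges splits G into Feynman graphs C of $\{R,\bar R\}$, called clusters. Let τ send each port to the port of the next marked edge along the face of color 1 in its cluster. The faces through marked edges number cyc τ after restoration and cyc στ before it. So
$$w(G)=n+\sum_Cu(C)-\operatorname{cyc}\tau+\operatorname{cyc}\sigma\tau.$$

Let o be the number of orbits of ⟨σ,τ⟩. Euler's inequality and the connectedness of G give
$$n+\operatorname{cyc}\tau+\operatorname{cyc}\sigma\tau\le4n+2o,\qquad o\le1+\operatorname{cyc}\tau-\#\{\text{clusters}\}.$$
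If C has k_C ports, these inequalities and Lemma 5 give
$$w(G)\le2+\sum_C\bigl(u(C)+k_C-2\bigr)\le2 .$$

Suppose w(G) = 2. Then every cluster has k_C = 2 and u = 0. So the clusters are the edges of a connected 4-regular multigraph on the nodes.

Equality in the bound on o forces every cluster on which τ is the identity to be a bridge. A 4-regular multigraph has no bridge. So τ is a transposition on each cluster, and the gluing matches the two marked edges. Since R is connected, the gluing is the mirror map.

For mirror gluings, (σ,τ) is a 4-regular map and w = n − 2n + cyc στ is its Euler characteristic. Thus the leading graphs are exactly the planar graphs of the matrix interaction Tr(MM†)². Rooted at a port R, they are the rooted 4-regular planar maps. By [17] their number is
$$\frac{2\cdot3^n(2n)!}{n!\,(n+2)!}\sim\frac{2}{\sqrt\pi}\,12^nn^{-5/2},$$
so γ = −1/2. ∎

## 7. Large rank: proof of Theorem 4(c, d)

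### Simulating circuits

Fix a finite set of *species*. A species a has terminal labels (a,±,i) for 1 ≤ i ≤ p_a. A *port* of kind a has its + terminals as inputs and its − terminals as outputs. For kind $\bar a$ the roles are reversed.

A *circuit* is a finite set of ports, with wires pairing outputs with inputs. Its conjugate exchanges the kinds a and $\bar a$. A *gluing* of several circuits matches the ports of kind a with those of kind $\bar a$ and connects equal labels. Let Λ be the number of closed loops formed by the wires.

**Lemma 6.** Every connected circuit has an associated connected bubble B, with $\bar B$ associated to the conjugate circuit, and a constant c ∈ ℚ such that the following hold.

1. Each connected gluing of n copies of the circuit or its conjugate gives a Feynman graph, called *clean*, with F = cn + Λ.
2. Let G be a disjoint union of non-clean Feynman graphs, with n nodes in total and equally many ports of kinds a and $\bar a$ for each a. Then some gluing of the same circuits, with κ components say, satisfies F(G) ≤ cn + Λ − 3κ.

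*Proof.* Add pairs of terminals, wired to each other inside each port, until all p_a equal a common p ≥ 17. This changes Λ by a fixed rational multiple of n.

Make the inputs white vertices and the outputs black vertices, and give the wires one color. For each tuple π = (π_a) of permutations in S_p, add an *auxiliary* color joining (a,+,i) to (a,−,π_a(i)) in every port. Let H be the number of tuples. Finally, repeat each auxiliary color M = 12(p+3) times. This defines B.

For a 0-edge xy, let ℓ_π be the number of 0-edges in its face of color π. The auxiliary faces number M times the sum of 1/ℓ_π over all π and all 0-edges.

If x and y have the same label, they lie in different ports. So all ℓ_π ≥ 2, and the edge contributes at most H/2.

Suppose their labels differ, and choose π uniformly. We have ℓ_π ≤ 2 only if the π-neighbors of x and y are matched to each other. This allows at most p pairs of neighbors. Each pair has probability at most 1/(p(p−1)), except possibly one pair with probability 1/p. The total is at most 2/(p−1) ≤ 1/8. So the edge contributes at most H(1/8 + 7/24) = 5H/12.

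Call a port *bad* unless it is matched, label by label, to a single port. If all 0-edges at a port join equal labels and have all ℓ_π = 2, the matching sends neighbors to neighbors, so the port is not bad. Every bad port therefore meets an edge contributing at most H/2 − 1/6. With β bad ports, at least Mβ/12 auxiliary faces are lost. With none, every edge contributes H/2, which proves (1).

For (2), rematch the bad ports to obtain a gluing. This changes at most pβ of the 0-edges, hence at most pβ faces of the wire color. Every component of the gluing contains a formerly bad port, so κ ≤ β. Finally, Mβ/12 − pβ = 3β. ∎

### Proof of (c)

Call the pair of terminals (a,±,i) socket i. A *cable* joins two sockets by two opposite wires. Take four ports of kinds $x,\bar x,a,b$, with the five cables
$$x_1a_1,\quad a_2\bar x_1,\quad x_2b_1,\quad b_2\bar x_2,\quad x_3\bar x_3 .$$

Consider a connected gluing of n copies of this circuit or its conjugate. It has Λ/2 loops of cables. Put ω = Λ/2 − 2n.

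The x-ports arrange the copies into V cycles, and the cables $x_3\bar x_3$ form V loops. The a-ports define a ribbon graph with these V cycles as vertices and n/2 edges. If it has κ_a components, its cables form at most 2κ_a − V + n/2 loops. The same holds for b. Hence
$$\omega\le2(\kappa_a+\kappa_b)-V-n.$$

Form a graph on the κ_a + κ_b components, with one edge for each cycle. It is connected. If it is not a tree, then κ_a + κ_b ≤ V, so ω ≤ 0.

If it is a tree, then ω ≤ 2 − (n − V). A leaf is a component consisting of one cycle, which must have even length. For V ≥ 2 there are two such cycles, so ω ≤ 0. For V = 1 we have ω ≤ 3 − n.

Thus ω ≤ 1, and ω > 0 only if n = 2. The mirror gluing of two circuits has ω = 1. Matching x with $\bar x$ inside every copy, and forming a ring with a and b, gives infinitely many gluings with ω = 0.

Apply Lemma 6 and take s = c + 4. Clean graphs have w = 2ω. If G is not clean, applying the lemma to $G\sqcup\bar G$ gives 2w(G) ≤ 2κ − 3κ < 0. So s is the maximal enhancement, K = 2, and every leading graph has two nodes. ∎

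### Proof of (d)

**An optimization problem with value 1 − 1/e.** On a set Ω of size n, consider permutations d, r, a₁, a₂ and subsets S_d, S_r, S₁, S₂. Call x ∈ Ω *faulty* if one of the following rules fails at x.

- **R1.** If x ∈ S_d, then dx ∉ r(S_r).
- **R2.** For i = 1, 2: if x ∈ S_i ∩ S_r, then rx ∈ S_i, a_i x ∈ S_r and a_i rx = r a_i x.
- **R3.** If x ∈ S_r and rx ∈ S_d, then x ∈ S_d, drx ∈ S₁ and a₁drx = dx.
- **R4.** If x ∈ S_d and dx ∈ S_d, then dx ∈ S_r, ddx ∈ S₂ and a₂ddx = rdx.

We claim that if there are b faulty points, then
$$|S_d|\le(1-1/e)\,n+3b.\tag{7}$$

If x ∈ S_d satisfies R1, its *children* are dx, rdx, r²dx, …, up to and including the first point outside S_r. By R1 these lists are finite and pairwise disjoint. Other points have no children. Let deg x be the number of children of x.

Call x ∈ S_d *good* if neither x nor any of its children or grandchildren is faulty. The number n₁ of good points is at least |S_d| − 3b.

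Let x be good. By R4 and R2, a₂ injects the children of dx into the children of x other than dx. For consecutive children y and ry of x, R3 and R2 show that a₁ injects the children of ry into those of y. So every child of x has smaller degree than x.

Put $\varphi(k)=\sum_{j>k}k!/j!$. This function decreases, φ(0) = e − 1, and kφ(k−1) = 1 + φ(k). Give a good point x the weight φ(deg x), and every other point the weight e − 1. The children of a good point x have total weight at least 1 + φ(deg x). Summing over good points and cancelling their weights gives n₁ ≤ (e−1)(n − n₁). This proves (7).

Conversely, take the plane tree of height k in which each vertex at distance j above the leaves has j children. Let S_d be its internal vertices and S_r its non-last children. Let d be the first-child map and r the next-sibling map. Let a₁ send the j-th child of ry to the j-th child of y. Let a₂ send the j-th child of dx to the (j+1)-th child of x. Let S_i be the domain of a_i, and extend all four partial injections to permutations. No point is faulty, and
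$$\frac{|S_d|}{n}=1-\Bigl(\sum_{j\le k}\frac1{j!}\Bigr)^{-1}\longrightarrow1-\frac1e .$$

**Encoding by cycle counts.** For each of the four symbols S, introduce a permutation ε_S of Ω×{1,2}. We use words acting on the three *sheets* of Ω×{1,2,3}. The letters are:

- constant permutations of the sheets;
- d, r, a₁, a₂ or an inverse, acting on one sheet;
- some ε_S or its inverse, acting on an ordered pair of sheets.

First suppose that each ε_S preserves the fibres over Ω. It then swaps the two sheets over a subset S. By conjugating, and by multiplying with constant swaps, we get words that swap any two sheets over any translate of S or of its complement.

Let A be an intersection of such sets. Iterated commutators in S₃, as in [18], give a word Q_A that is a 3-cycle over A and trivial elsewhere. Each rule is a conjunction of conditions of the form "A is empty" or "v fixes A pointwise", where v is a word in d, r, a₁, a₂.

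Test the first condition by Q_A. Test the second by the commutator of Q_A with v acting on sheet 1. A test is the identity if its condition holds. In general it moves at least as many points as there are violations. For the second test, if x ∈ A and vx ≠ x, the two products of Q_A and v differ at Q_A⁻¹(x,1).

A permutation moving j of the 3n points has at most 3n − j/2 cycles. Take six copies of each test, and one swap over the complement of S_d, which has 2n + |S_d| cycles. By (7), for an integer c₁ the total cycle count is at most
$$c_1n+|S_d|-3b\le(c_1+1-1/e)\,n.\tag{8}$$
It equals c₁n + |S_d| if b = 0.

Now allow arbitrary ε_S, and let t be the constant swap. Count cycles by giving each point the reciprocal of its cycle length. A point of Ω×{1,2} contributes at most 3/2 to cyc ε_S + cyc tε_S, with equality when ε_S preserves fibres. It contributes at most 1 if ε_S sends it to another fibre.

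If j points are sent to other fibres, changing ε_S at j points makes it preserve fibres. This changes the previous total by O(j). After adding sufficiently many copies of the words ε_S and tε_S, the final bound in (8) therefore holds in all cases, with a new integer c₁. The trees still approach it.

**The circuit.** Add the word ∏ηη⁻¹, taken over all non-constant letters η, which always has 3n cycles. Then add the inverse of every word in the list.

Take one port of each of the two kinds for the species d, r, a₁, a₂, and two of each kind for each ε_S. A gluing of copies indexed by Ω is exactly a choice of the eight permutations.

Give each occurrence of a letter $a^{\pm1}$ its own label (a,±,i). Both signs occur equally often, because the list is closed under inversion. Along each sheet of each word, read cyclically, wire the output of each letter to the next input. Constant letters only reroute the wires. The word ∏ηη⁻¹ makes the circuit connected.

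The loops of a gluing are the cycles of the words, except for cycles that meet only constant letters. Those number a fixed integer multiple of n. Thus
$$\Lambda\le(c_2-2/e)\,n$$
for an integer c₂. The trees give connected gluings with n → ∞ and Λ/n → c₂ − 2/e.

Apply Lemma 6 and put s\* = c + c₂ − 2/e. Each copy of B has equally many ports of opposite kinds, so every Feynman graph of {B} satisfies F ≤ s\*n. Moreover, F/n → s\* along the trees.

Hence s is admissible exactly when s ≥ s\*. If s > s\*, then w ≤ −(s − s\*)n. If s = s\*, which is irrational, the exponent w = F − s\*n determines n. In both cases each exponent is attained by finitely many graphs. ∎
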